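\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title{Abelian varieties in Brill--Noether loci via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciliberto, Mendes Lopes and Pardini classified the subvarieties of a
Brill--Noether locus $W^s_d(C)\neq J^d(C)$ which are stable under a non--zero
abelian subvariety $A\subsetneq J(C)$ and have the largest possible dimension,
namely $d-\dim(A)-2s$. We give a short proof of their theorem, based on one
quadratic identity among the zeros of a holomorphic differential.
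\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abramovich and Harris \cite{ah}, and then Debarre and Fahlaoui \cite{df} in the
generality given here, considered the following situation:
\begin{itemize}
\item[(*)] $C$ is a smooth, irreducible, complex projective curve of genus $g$,
$A\subsetneq J(C)$ is an abelian subvariety of dimension $a>0$, and
$Z\subseteq W^s_d(C)\subsetneq J^d(C)$ is an irreducible closed subvariety of
dimension $r$ which is \emph{$A$--stable}, meaning that $Z+A=Z$.
\end{itemize}
Their motivation was arithmetic: by Faltings' work, the translates of abelian
varieties inside $W_d(C)$ govern the points of degree $d$ on a curve over a
number field.

Debarre and Fahlaoui proved that (*) implies $r\leqslant d-a-2s$. They also
described two ways of reaching this bound, both coming from a double cover
$\varphi\colon C\to C'$:
\begin{itemize}
\item[(a)] $C'$ has genus $a$, $A=\varphi^*J(C')$ and
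$Z=W_{d-2a-2s}(C)+\varphi^*J^{a+s}(C')$;
\item[(b)] $(d,s)=(g-1,0)$, $\varphi$ is \'etale with Prym variety $A$, and $Z$
is the set of classes with norm $K_{C'}$ and odd $h^0$.
\end{itemize}
They showed that (a) is the only extremal case when $d+r\leqslant g-1$. The
classification without this restriction is due to Ciliberto, Mendes Lopes and
Pardini \cite[Theorem 3.1 and Corollary 3.9]{cmp}.

The purpose of this note is to give a simpler proof of that classification. We
show that (*) and $r=d-a-2s$ imply (a) or (b) (Theorem \ref{thm:main} and
Corollary \ref{cor:general}). The list in \cite{cmp} also has a hyperelliptic
case, which turns out to be empty (Remark \ref{rem:hyp}).

The essential case is $Z\subset\Theta=W_{g-1}(C)$. In \cite{cmp} the Gauss map
of $\Theta$ is used to attach to $Z$ a linear series $L\subset|K_C|$. A
computation of cycle classes on symmetric products shows that the map $f$ given
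by $L$ is not birational. The degrees $2$, $3$ and $4$ are then examined in
turn, the last one through the Galois theory of tetragonal curves and the
ramification of dihedral covers.

We keep the construction of $L$ from \cite{cmp} and the reduction to $\Theta$
from \cite{df}, and we include their short proofs. The rest is replaced by one
observation. A general $D\in Z$ consists of $g-1$ zeros of a differential
$\omega$, and $\omega$ singles out, up to sign, a vector $\ell_x$ representing
$f(x)$ for each of its zeros $x$. A dimension count gives
\[
\sum_{x\in D}\lambda_x\ell_x=0\quad\Longrightarrow\quad
\sum_{x\in D}\lambda_x^2=0
\]
(Lemma \ref{lem:key}). If two points of $D$ have the same image under $f$, this
identity forces $D$ to contain $a$ pairs of points, each with constant sum in
$J(C)/A$, and these pairs yield the double cover. Otherwise the identity,
together with monodromy and the residue theorem, leads to (b).

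The tools are classical and are collected in \S\ref{sec:prel}. The variation of
the zeros of a differential is the computation behind Abel's theorem (cf.\
\cite{gr}), and the monodromy lemma is proved by Harris' argument for uniform
position. The classification is proved in \S\ref{sec:main}.

\section{Linear series and zeros of differentials}\label{sec:prel}

\subsection{Notation and standard facts}

We write $J^k(C)$ for the variety of divisor classes of degree $k$ on $C$, and
$W^s_k(C)$ for the locus where $h^0\geqslant s+1$. We put $W_k=W_k(C)=W^0_k(C)$
and $\Theta=W_{g-1}$. The tangent spaces of $J^k(C)$ are identified with
$H^0(K_C)^*$, and $(\omega)$ denotes the divisor of a differential $\omega$. We
quote the following results.

\begin{itemize}
\item[(F1)] (Riemann; see \cite[Chapters IV and VI]{acgh}.) The smooth points
of $\Theta$ are the classes with $h^0=1$. The Abel--Jacobi map is an isomorphism
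over this locus, so we identify such a class with its effective divisor $D$.
There is a unique canonical divisor $\gamma(D)=(\omega)$ containing $D$, and the
tangent hyperplane to $\Theta$ at $D$ is the annihilator of $\omega$. The
morphism $\gamma$ is the \emph{Gauss map}.

\item[(F2)] (General position and biduality; see \cite[Chapter III, \S1]{acgh},
\cite[Lecture 15]{ha}.) Let $\bar C\subset\pp^r$, $r\geqslant2$, be an
irreducible non--degenerate curve. Any $r$ points of a general hyperplane
section are linearly independent. A general tangent hyperplane is simply tangent
at one point, is transversal elsewhere, and avoids any given finite set.

\item[(F3)] (Mumford \cite{mu}.) Let $\varphi\colon C\to C'$ be an \'etale
double cover and let $\varphi_*$ be the norm map. The Prym variety is the
identity component of the kernel of $\varphi_*\colon J(C)\to J(C')$. The set
$\varphi_*^{-1}(K_{C'})$ is the disjoint union of two translates of it, and
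$h^0$ is even on one and odd on the other.
\end{itemize}

\begin{lem}\label{lem:sum}
If $Y\subsetneq J^k(C)$ is closed and irreducible, then $Y+W_1$ and $Y-W_1$ have
dimension $\dim(Y)+1$.
\end{lem}

\begin{proof}
Otherwise $Y+x=Y+y$ for all $x,y\in C$. The differences $x-y$ generate $J(C)$,
so $Y=J^k(C)$.
\end{proof}

\subsection{Monodromy}\label{ssec:mon}

Let $L$ be a base point free linear series of dimension $r\geqslant1$ on $C$,
and let $f\colon C\to\bar C\subseteq\pp^r$ be the associated map onto its image.
Let $S\subset\bar C$ be the finite set of singular points of $\bar C$ and branch
points of $f$. Let $\Omega\subseteq L$ be any dense Zariski open set whose
members are cut out by hyperplanes which avoid $S$ and meet $\bar C$
transversally, in points any $r$ of which are independent. Each $H\in\Omega$ is
reduced and is a union of fibres of $f$. The loops in $\Omega$ based at $H$
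permute the points of $H$, taking fibres to fibres.

\begin{lem}\label{lem:mon}
Let $r\geqslant2$, $H\in\Omega$ and $x,y\in H$ with $f(x)\neq f(y)$. Then some
loop exchanges $x$ and $y$ and fixes every point of $H$ outside their two
fibres.
\end{lem}

\begin{proof}
By (F2) there is a hyperplane which avoids $S$, is simply tangent to $\bar C$ at
a point $p$, and is transversal elsewhere. A small loop around it, in a general
pencil, exchanges the two intersection points near $p$ and acts trivially over
the others. Over a disc around $p$ the map $f$ is a trivial covering, so the
loop exchanges two points on each sheet. This proves the lemma for one pair
$(x,y)$.

The triples $(x,y,H)$ as in the statement form an open subset of a
$\pp^{r-2}$--bundle over an open subset of $C\times C$. They are therefore a
connected covering of $\Omega$, so the loops act transitively on the pairs
$(x,y)$. The lemma follows by conjugation.
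\end{proof}

\subsection{Moving a simple zero}\label{ssec:zero}

Let $x$ be a simple zero of $\omega\in H^0(K_C)$. The equation
$t^2=2\int_x\omega$ defines, up to sign, a local coordinate $t$ centred at $x$
in which $\omega=t\,dt$. Choose either sign, and put
\[
\ell_x(\eta)=\frac{\eta}{dt}(x)\qquad\text{for }\eta\in H^0(K_C).
\]
The linear form $\ell_x$ depends on $\omega$, and $\ell_x(\omega)=0$. For all
$\eta,\xi\in H^0(K_C)$ we have
\begin{equation}\label{eq:res}
\Res_x\frac{\eta\,\xi}{\omega}=\ell_x(\eta)\,\ell_x(\xi).
\end{equation}
For small $u\in\C$, the zero $x(u)$ of $\omega+u\eta$ near $x$ has coordinate
\begin{equation}\label{eq:vel}
t=-u\,\ell_x(\eta)+O(u^2),
\end{equation}
and consequently
\begin{equation}\label{eq:abel}
\frac{d}{du}\Big|_{u=0}\int_x^{x(u)}\xi=-\ell_x(\eta)\,\ell_x(\xi).
\end{equation}

\section{Stable subvarieties of maximal dimension}\label{sec:main}

\subsection{Subvarieties of the theta divisor}

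\begin{thm}[{\cite[Theorem 3.1]{cmp}}]\label{thm:main}
In situation {\rm(*)}, suppose that $(d,s)=(g-1,0)$ and $r=g-1-a$. Then $C$ is a
double cover $\varphi\colon C\to C'$ of a smooth curve, of genus $g'$ say, for
which at least one of the following holds:
\begin{itemize}
\item[(a)] $g'=a$, $A=\varphi^*J(C')$ and $Z=W_{g-1-2a}(C)+\varphi^*J^a(C')$;
\item[(b)] $g'=r+1$, $\varphi$ is \'etale with Prym variety $A$, and $Z$ is the
component of $\varphi_*^{-1}(K_{C'})$ on which $h^0$ is odd.
\end{itemize}
Moreover $Z\cong A$ exactly when {\rm(b)} holds, or {\rm(a)} holds with
$g=2a+1$.
\end{thm}

We fix some notation for the proof. Since $Z$ is $A$--stable we have
$r\geqslant a\geqslant1$, so $g=r+a+1\geqslant3$. Let $B=J(C)/A$. Let
$\beta\colon C\to B$ be an Abel--Jacobi map followed by the projection, and
extend $\beta$ additively to divisor classes. Then
\[
\dim\beta(Z)=r-a.
\]
Pull--back by $\beta$ identifies $H^0(\Omega^1_B)$ with the annihilator
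$V\subset H^0(K_C)$ of $T_0A$. We have $\dim V=r+1$, so $V$ defines a linear
series $L\subset|K_C|$ of dimension $r$. For $Y\subseteq\Theta$, let $Y^\circ$
be the set of points of $Y$ at which $h^0=1$.

The first lemma is the starting point of \cite{cmp} (see Lemmas 3.3 and 3.4
there).

\begin{lem}\label{lem:gauss}
The set $Z^\circ$ is not empty, and $\gamma$ restricts to a dominant map
$Z^\circ\to L$ with finite fibres. The series $L$ has no base points.
\end{lem}

\begin{proof}
Let $Y$ be an irreducible closed $A$--stable subvariety of $\Theta$ of the
largest possible dimension. If $Y\subseteq W^1_{g-1}(C)$, then $Y-W_1+W_1$ is a
larger one by Lemma \ref{lem:sum}. Hence $Y^\circ\neq\emptyset$. The tangent
hyperplane to $\Theta$ at a point of $Y^\circ$ contains $T_0A$, so
$\gamma(Y^\circ)\subseteq L$. The fibres of $\gamma$ are finite, because
$D\leqslant\gamma(D)$. Thus $\dim Y\leqslant r$. We may therefore take $Y=Z$,
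and the first assertion follows.

Suppose that $P$ is a base point of $L$. For each $D\in Z^\circ$, it lies in $D$
or in $\gamma(D)-D$. By irreducibility one of $Z$ and $K_C-Z$, call it $Y'$, is
contained in $P+W_{g-2}$. Then $Y'-P+W_1\subseteq\Theta$ is $A$--stable of
dimension $r+1$, against the bound just proved.
\end{proof}

Let $f\colon C\to\bar C\subseteq\pp^r$ be the map given by $L$. Choose
$\Omega\subseteq L$ as in \S\ref{ssec:mon}, so small that
$\gamma\colon Z^\circ\to L$ is finite and \'etale over $\Omega$. Call a pair
$(\omega,D)\in V\times Z^\circ$ \emph{admissible} if $\omega\ne0$ and
$\gamma(D)=(\omega)\in\Omega$. By path lifting, if we move $\omega$ in $V$,
keeping $(\omega)\in\Omega$, and let the points of $D$ follow the zeros of
$\omega$, then the pair stays admissible. In particular monodromy preserves
admissibility.

From now on the forms $\ell_x$ of \S\ref{ssec:zero}, for $x\in(\omega)$, are
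restricted to $V$. Thus $\ell_x$ is a non--zero vector representing the point
$f(x)$, and it lies in the $r$--dimensional space $\omega^\perp\subset V^*$. By
the choice of $\Omega$, any $r$ of these vectors which belong to distinct fibres
of $f$ form a basis of $\omega^\perp$.

\begin{lem}\label{lem:key}
Let $(\omega,D)$ be admissible. Then the vectors $\ell_x$, $x\in D$, span
$\omega^\perp$, and any two linear relations among them, distinct or not, are
orthogonal:
\[
\sum_{x\in D}\lambda_x\ell_x=\sum_{x\in D}\mu_x\ell_x=0
\quad\Longrightarrow\quad\sum_{x\in D}\lambda_x\mu_x=0 .
\]
\end{lem}

\begin{proof}
Give $\C^{g-1}$ the standard symmetric bilinear form, and let
$T\subseteq\C^{g-1}$ be the image of $V$ under
$\eta\mapsto(\ell_x(\eta))_{x\in D}$. By \eqref{eq:vel}, $T$ is the space of
velocities of $D$ as $\omega$ moves in $V$. Since $\gamma\colon Z^\circ\to L$ is
\'etale at $D$, this is the tangent space to $Z$ at $D$. So $\dim T=r$, which is
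the first assertion. The space of relations is $T^\perp$, and it has dimension
$g-1-r=a$.

By \eqref{eq:abel}, the differential $V\to V^*$ of the locally defined map
$\omega\mapsto\beta(D)$ is given by the bilinear form
$-\sum_{x\in D}\ell_x(\eta)\ell_x(\xi)$. Its rank is that of the standard form
restricted to $T$, namely $r-\dim(T\cap T^\perp)$. This rank is at most
$\dim\beta(Z)=r-a$. Hence $\dim(T\cap T^\perp)\geqslant a=\dim T^\perp$. So
$T^\perp\subseteq T$, and $T^\perp$ is orthogonal to itself.
\end{proof}

Given a morphism $\varphi\colon C\to C'$ of degree at least $2$ onto a smooth
curve of genus $g'$, we say that $V$ \emph{descends} along $\varphi$ if
$V\subseteq\varphi^*H^0(K_{C'})$. This is how we shall recognise case (b).

\begin{lem}\label{lem:prym}
If $V$ descends along $\varphi$, then $r=a$, $g'=r+1$, and $\varphi$ is an
\'etale double cover with Prym variety $A$. If moreover
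$\varphi_*D\sim K_{C'}$ for some $D\in Z^\circ$, then {\rm(b)} holds.
\end{lem}

\begin{proof}
We have $g'\geqslant r+1$, so the Hurwitz formula gives
\[
2(r+a)=2g-2\geqslant\deg(\varphi)(2g'-2)\geqslant4r\geqslant2(r+a).
\]
Equality holds throughout. In particular $V=\varphi^*H^0(K_{C'})$, so $T_0A$ is
the kernel of the differential of the norm map. This proves the first assertion.
Since $r=a$, we have $Z=D+A$, and the second assertion follows from (F3) and
$h^0(D)=1$.
\end{proof}

\begin{lem}\label{lem:inj}
Let $(\omega,D)$ be admissible. If $f$ is injective on $D$, then {\rm(b)} holds.
\end{lem}

\begin{proof}
Here $\deg\bar C\geqslant g-1\geqslant2$. Hence $\deg f\leqslant2$ and
$r\geqslant2$. In particular $D$ has $r+a\geqslant3$ points.

Suppose that $\deg f=1$. By Lemma \ref{lem:mon}, monodromy gives all
permutations of the zeros of $\omega$, so any $g-1$ of them form an admissible
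pair with $\omega$. Fix $r$ zeros $x_1,\dots,x_r$, and choose
$\eta_1,\dots,\eta_r\in V$ with $\ell_{x_i}(\eta_j)=\delta_{ij}$. For any other
zero $y$ we have $\ell_y=\sum_j\ell_y(\eta_j)\ell_{x_j}$. This relation involves
only $r+1\leqslant g-1$ zeros, so Lemma \ref{lem:key} gives
$\sum_j\ell_y(\eta_j)^2=-1$. By \eqref{eq:res}, the meromorphic differential
\[
\frac{\eta_1^2+\dots+\eta_r^2}{\omega}
\]
has residue $1$ at each $x_i$, and residue $-1$ at each of the other $2g-2-r$
zeros of $\omega$. Its residues add up to $-2a\neq0$, which is impossible.

So $\deg f=2$. Let $\iota$ be the corresponding involution of $C$, and let
$\varphi\colon C\to C'$ be the quotient map. Then $(\omega)=D+\iota D$, so
$\iota^*\omega=\epsi\omega$ with $\epsi=\pm1$. The functions $\eta/\omega$, for
$\eta\in V$, are $\iota$--invariant. Hence $\iota^*$ acts as $\epsi$ on all of
$V$. By \eqref{eq:res}, it follows that $\ell_x=c_x\ell_{\iota x}$ with
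$c_x^2=\epsi$ for each $x\in D$.

Since $\deg D>r$, there is a non--trivial relation
$\sum_{z\in D}\lambda_z\ell_z=0$. Let $x,y$ be distinct points of $D$. Lemma
\ref{lem:mon}, applied to $x$ and $\iota y$, shows that
$(\omega,\,D-x-y+\iota x+\iota y)$ is admissible. Our relation is also a
relation for this pair, with coefficients $c_x\lambda_x$ at $\iota x$ and
$c_y\lambda_y$ at $\iota y$. Applying Lemma \ref{lem:key} to both pairs and
subtracting, we get
\[
(1-\epsi)(\lambda_x^2+\lambda_y^2)=0\qquad\text{for all distinct }x,y\in D.
\]
As $D$ has at least three points, $\epsi=-1$ would force every $\lambda_z$ to
vanish. So $\epsi=1$, that is, $V$ descends along $\varphi$. By Lemma
\ref{lem:prym}, $\varphi$ is \'etale. Writing $\omega=\varphi^*\omega'$, we see
from $(\omega)=D+\iota D$ that $\varphi_*D=(\omega')$, and the same lemma gives
(b).
\end{proof}

\begin{lem}\label{lem:pairs}
Let $(\omega,D)$ be admissible. If $f$ is not injective on $D$, then
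\[
D=M+(x_1+y_1)+\dots+(x_a+y_a),
\]
where $M$ is effective of degree $r-a$, and each point
$b_i=\beta(x_i)+\beta(y_i)$ of $B$ stays constant as $\omega$ moves in $V$.
\end{lem}

\begin{proof}
Let $x,y$ be any two distinct points of $D$ in the same fibre of $f$. There is a
relation $\ell_y-c\,\ell_x=0$, and Lemma \ref{lem:key} gives $c^2=-1$. Therefore
\begin{equation}\label{eq:pair}
\ell_x\otimes\ell_x+\ell_y\otimes\ell_y=0 .
\end{equation}
Three non--zero tensors cannot be pairwise opposite, so no fibre contains three
points of $D$.

If $D$ met $r$ fibres besides that of $x$, we could express $\ell_x$ in terms of
vectors belonging to those fibres. The resulting relation would involve $x$ but
not $y$, so it would not be orthogonal to $\ell_y-c\,\ell_x=0$. Hence $D$ meets
at most $r$ fibres. It meets exactly $r$, because its vectors span
$\omega^\perp$. Since $\deg D=r+a$, there are $a$ fibres containing two points
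$x_i,y_i$ of $D$, and $r-a$ fibres containing one.

As $\omega$ moves, $x_i$ and $y_i$ remain in a common fibre, so they continue to
satisfy \eqref{eq:pair}. By \eqref{eq:abel}, the differential of
$\omega\mapsto\beta(x_i)+\beta(y_i)$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take an admissible pair $(\omega,D)$. By Lemma \ref{lem:inj} we may assume that
$D$ is as in Lemma \ref{lem:pairs}. Let $\omega$ vary in a small ball of $V$. In
the analytic topology, $D$ then fills an open subset of $Z$, and by
\eqref{eq:vel} each $x_i$ fills an open subset of $C$.

Suppose first that $V$ descends along some $\varphi\colon C\to C'$. By Lemma
\ref{lem:prym} we have $M=0$, $g'=a+1\geqslant2$ and $\varphi_*A=0$. So each
divisor $\varphi(x_i)+\varphi(y_i)$ moves while its class stays constant. Thus
$C'$ is hyperelliptic and these divisors belong to its $g^1_2$. Then
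$\varphi_*D\sim(g'-1)g^1_2\sim K_{C'}$, and (b) holds by Lemma \ref{lem:prym}.

Suppose now that $V$ does not descend along any morphism. The forms in $V$ come
from the normalization of $\beta(C)$, so $\beta$ is birational onto its image.
The reflection $b\mapsto b_i-b$ of $B$ takes $\beta(x_i)$ to $\beta(y_i)$ for
infinitely many positions of $x_i$. Hence it preserves the curve $\beta(C)$, and
it lifts to an involution $\iota_i$ of $C$ which acts as $-1$ on $V$ and
satisfies $y_i=\iota_ix_i$. The automorphism $\iota_i\iota_j$ acts trivially on
$V$, and it has finite order because $g\geqslant2$. It must be the identity,
since otherwise $V$ would descend to $C/\langle\iota_i\iota_j\rangle$. So all
the $\iota_i$ are equal to one involution $\iota$.

Let $\varphi\colon C\to C'$ be the quotient by $\iota$. Since
$\beta(x)+\beta(\iota x)$ is constant on $C$, we have
$\varphi^*J(C')\subseteq A$, so $g'\leqslant a$. Each $x_i+y_i$ is a fibre of
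$\varphi$, and our divisors $D$ are Zariski dense in $Z$. Therefore
\[
Z\subseteq W_{r-a}+\varphi^*J^a(C').
\]
The right hand side is irreducible of dimension at most $r-a+g'\leqslant r$.
Hence the inclusion is an equality, $g'=a$ and $A=\varphi^*J(C')$. As
$r-a=g-1-2a$, this is (a).

Finally, $Z\cong A$ if and only if $r=a$, that is, $g=2a+1$. In case (b) this
always holds.
\end{proof}

\subsection{The other Brill--Noether loci}

We pass from $W^s_d(C)$ to $\Theta$ by subtracting and adding points, as in
\cite[Proposition 3.3]{df} and \cite[\S3.2]{cmp}.

\begin{cor}[cf.\ {\cite[Corollary 3.9]{cmp}}]\label{cor:general}
In situation {\rm(*)}, suppose that $r=d-a-2s$ and $(d,s)\neq(g-1,0)$. Then
$g>2a+1$, and there is a double cover $\varphi\colon C\to C'$ of a smooth curve
of genus $a$ such that
\[
A=\varphi^*J(C'),\qquad Z=W_{d-2a-2s}(C)+\varphi^*J^{a+s}(C').
\]
\end{cor}

\begin{proof}
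Put $m=g-1-d+s$ and $n=s+m$. Since $W^s_d(C)\neq J^d(C)$, Riemann--Roch gives
$m\geqslant0$. Since $(d,s)\neq(g-1,0)$, we have $n>0$. The variety
\[
Z'=Z-W_s+W_m
\]
is irreducible, $A$--stable and contained in $\Theta$. By Lemma \ref{lem:sum}
its dimension is $r+n=g-1-a$. This exceeds $a$, so $g>2a+1$ and $Z'$ is in case
(a) of Theorem \ref{thm:main}. We obtain a double cover
$\varphi\colon C\to C'$, with involution $\iota$, such that $C'$ has genus $a$,
$A=\varphi^*J(C')$ and $Z'=W_{g-1-2a}+\varphi^*J^a(C')$.

Let $Y=Z-\varphi^*J^s(C')\subset J^{g-1-n}(C)$. It is a translate of $Z$,
because $Z$ is $A$--stable. From $-x=\iota x-\varphi^*\varphi(x)$ we get
$Z-W_s=Y+W_s$, and so $Z'=Y+W_n$.

Take a general $y\in Y$, and then a general effective divisor $E$ of degree $n$.
Lemma \ref{lem:gauss}, applied to $Z'$, gives $h^0(y+E)=1$. By Riemann--Roch and
the generality of $E$,
\[
1=h^0(K_C-y-E)=h^0(K_C-y)-n=h^0(y).
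\]
So $y$ is the class of an effective divisor $G$, and $G+E$ is the only effective
divisor in its class. By the description of $Z'$ we have
$\varphi^*N\leqslant G+E$ for some effective divisor $N$ of degree $a$ on $C'$.
As $E$ is general, $\iota E$ is disjoint from $G+E$, hence from $\varphi^*N$.
But $\varphi^*N$ is $\iota$--invariant, so it is also disjoint from $E$. Thus
$\varphi^*N\leqslant G$.

This proves that $Y\subseteq W_{d-2s-2a}+\varphi^*J^a(C')$. The right hand side
is irreducible of dimension at most $d-2s-a=r$, so equality holds. Adding
$\varphi^*J^s(C')$ to both sides gives the formula for $Z$.
\end{proof}

\begin{rem}\label{rem:hyp}
Corollary \ref{cor:general} implies \cite[Corollary 3.9]{cmp}, which has the
same hypotheses and allows a second alternative. In that alternative $C$ is
hyperelliptic and is a double cover of a curve of genus $a>0$, with $g>2a+1$.
No such curve exists: the Castelnuovo--Severi inequality for the two double
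covers gives $g\leqslant2a+1$.
\end{rem}

\end{document}
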